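\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\pfbegin}{{{\em Proof:}\;}}
\newcommand{\pfend}{$\Box$ \medskip}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\barQQ}{\overline{\Q}}
\newcommand{\gm}{{\mathfrak{m}}}
\newcommand{\gp}{{\mathfrak{p}}}

\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{Cubulated groups and \'etale fundamental groups.}
\author{Claude}
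\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if the prime-to-$p$ fundamental group of a smooth projective variety in characteristic $p$ is the completion of a virtually compact special group $\Gamma$, then it is virtually the fundamental group of a product of curves and an abelian variety. Here $p$ may be zero or any prime outside a finite set depending on $\Gamma$. For hyperbolic subgroups of right-angled Artin groups no characteristic is excluded, and a single pro-$l$ completion suffices. We also rule out real hyperbolic lattices of dimension at least three with a totally geodesic hypersurface. These are \'etale analogues of theorems of Delzant--Gromov, Delzant--Py and Carlson--Toledo on K\"ahler groups. The proofs use no harmonic maps.
\end{abstract}
\maketitle

\section*{Introduction.}

This note continues the search, taken up by Arapura in \cite{arapura}, for analogues in positive characteristic of the known restrictions on K\"ahler groups.

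Suppose that $k$ is an algebraically closed field of characteristic $p \geq 0$. By a {\em variety} we shall mean a smooth, connected, projective scheme over $k$, and by a {\em curve} a variety of dimension one. If $\Delta$ is a discrete or profinite group, we write $\Delta^{p'}$ for its prime-to-$p$ completion (the whole profinite completion if $p=0$) and $\Delta^l$ for its pro-$l$ completion. The following groups will concern us.
\begin{itemize}
\item The {\em right-angled Artin group} of a finite graph has one generator for each vertex, and two generators commute when they are joined by an edge. It acts freely on a CAT(0) cube complex, the universal cover of its Salvetti complex, and this action is simply transitive on vertices.
\item A subgroup of a right-angled Artin group is {\em compact special} if it acts cocompactly on a non-empty convex subcomplex of this cube complex. (See \cite{hw}.)
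\end{itemize}
By Agol's theorem \cite{agol}, every hyperbolic group acting properly and cocompactly on a CAT(0) cube complex is virtually compact special.

Our main result is as follows (see corollary \ref{special}).

\begin{ithm}\label{thma} Suppose that $\Gamma$ is a virtually compact special group. Then there is a positive integer $d$, depending only on $\Gamma$, with the following property. If $p \nmid d$ and if $X$ is a variety with $\pi_1(X)^{p'} \cong \Gamma^{p'}$, then there are a finite \'etale cover $X' \ra X$, an abelian variety $B$ and curves $C_1,\dots,C_m$ of genus at least two such that $\pi_1(X')^{p'}$ is open in $\pi_1(X)^{p'}$ and
\[ \pi_1(X')^{p'} \cong \pi_1(B \times C_1 \times \dots \times C_m)^{p'}. \]
\end{ithm}

Delzant and Py \cite{dp} proved that a cubulated K\"ahler group is virtually a product of surface groups and a free abelian group. The hyperbolic case is due to Delzant and Gromov \cite{dg}. Their arguments use harmonic functions on infinite covering spaces, and so do not reach varieties which fail to lift to characteristic zero. Even for complex varieties theorem \ref{thma} is not a consequence of their results, because $\Gamma$ need not be the topological fundamental group of $X$. In positive characteristic the closest earlier results that we know are those of \cite{arapura}, which treat free products and one-relator pro-$l$ groups.

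In the hyperbolic case a much weaker hypothesis is enough. (See corollary \ref{hyp}.)

\begin{icor} Suppose that $\Gamma$ is a non-trivial hyperbolic subgroup of a right-angled Artin group, that $l \neq p$ is any prime and that $X$ is a variety with $\pi_1(X)^l \cong \Gamma^l$. Then $\pi_1(X)^l$ has an open subgroup isomorphic to $\pi_1(C)^l$ for some curve $C$ of genus at least two.
\end{icor}

Carlson and Toledo \cite{ct} showed that cocompact lattices in $\SO(n,1)$ with $n \geq 3$ are not K\"ahler groups. We obtain the following analogue. (See corollary \ref{lattice}.)

\begin{icor} Suppose that $n \geq 3$ and that $\Gamma$ is a lattice in $\SO(n,1)^\circ$. Suppose also that $n=3$, or that the stabilizer in $\Gamma$ of some hyperplane of hyperbolic $n$-space acts on that hyperplane with finite covolume. Then, for $p=0$ and for all but finitely many primes $p$, no variety $X$ in characteristic $p$ has $\pi_1(X)^{p'} \cong \Gamma^{p'}$.
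\end{icor}

The hypothesis holds for all arithmetic lattices when $n$ is even, for reflection lattices, and for the non-arithmetic lattices of Gromov and Piatetski-Shapiro.

All these results rest on a substitute for the theorem of Gromov and Schoen \cite{gs} about actions of K\"ahler groups on trees. Roughly it says that \vspace{2mm}

\noindent {\em if $\Gamma$ has the same completion as $\pi_1(X)$ and acts on a tree with closed edge stabilizers, then, after passing to a finite cover, a single map to a curve or a single abelian quotient detects every element of $\Gamma$ which fixes no vertex.}\vspace{2mm}

\noindent (See theorem \ref{tree}.) There is no equivariant map to the tree to work with, so we use the free fundamental groups of all the quotient graphs at once. To pass from a free quotient to a curve we need a version of the theorem of Siu and Beauville \cite{beauville}. (See lemma \ref{free}.) For this we differentiate a family of characters, as Green and Lazarsfeld do in \cite{gl}. The Galois conjugates of one general character of finite order then cut out an abelian variety, and the non-degeneracy of a polarization takes the place of Hodge theory. Finally we control the kernel of the map to the curve by means of the first $L^2$-Betti number. This last step is modelled on \cite{gromov}. The remark that dense subgroups of free pro-$l$ groups have positive first $L^2$-Betti number, which we adapt to surface groups, can be found in \cite{jz}. For the detection of fibrations of K\"ahler manifolds by profinite completions see \cite{hlpsv}.

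The method also gives a statement about every variety, in which $\pi_1(X)$ is not assumed to be the completion of a discrete group. It is a pro-$l$ analogue of a theorem of Py \cite{py}. (See theorem \ref{artin}.)

\begin{ithm} Suppose that $X$ is a variety, that $A$ is a right-angled Artin group and that $l \neq p$ is a prime. Then any continuous homomorphism $\pi_1(X) \ra A^l$ factors, on some open subgroup, through the image of that subgroup in a finite product of groups $\Z_l$ and $\pi_1(C)^l$, where the $C$ are curves.
\end{ithm}

Let us say what we do not prove. The conclusion of theorem \ref{thma} concerns the completion of $\Gamma$. To deduce that $\Gamma$ itself is virtually a product of surface groups and an abelian group one would need a profinite rigidity theorem for surface groups, which we do not have. Nor do we treat cubulated groups which are not virtually special, or arbitrary lattices in $\SO(n,1)$.

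Throughout, $\Sigma$ will denote a set of primes not containing $p$, and $l$ a fixed element of $\Sigma$. A $\Sigma$-group is a finite group whose order is a product of primes in $\Sigma$, and $\Delta^\Sigma$ is the pro-$\Sigma$ completion of $\Delta$. We will often use the fact that an open subgroup of $\Delta^\Sigma$ is the pro-$\Sigma$ completion of its preimage in $\Delta$. In particular every open subgroup of $\pi_1(X)^\Sigma$ has the form $\pi_1(X')^\Sigma$ for a variety $X'$. For profinite groups, homomorphisms are continuous, subgroups are closed and generation is topological. We put $b_1(\Delta)=\dim \Hom(\Delta,\Q_l)$. We fix an isomorphism $\Z_l(1) \cong \Z_l$ over $k$. Groups act on trees without inversions, and an element is {\em elliptic} if it fixes a vertex.

\section{Generalities on fibrations over curves.}

We begin with some elementary facts about normal subgroups.

By a {\em surface group} we shall mean a group isomorphic to $\pi_1(C)^\Sigma$, for $C$ a curve of genus $g \geq 2$. Such a group is torsion free. A subgroup of index $d$ is again a surface group, and has $b_1=2+d(2g-2) \geq 2d$. The next lemma is the usual estimate for rank gradients.

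\begin{lem}\label{gradient} Suppose that $G$ is a finitely generated profinite group, and that $G_t$ is a decreasing sequence of open normal subgroups with trivial intersection such that
\[ \liminf_t \; b_1(G_t)/[G:G_t]>0. \]
Then every finitely generated normal subgroup $K$ of $G$ is finite or open. In particular, if $G$ is a surface group or a finitely generated non-abelian free pro-$l$ group, then $K$ is trivial or open.
\end{lem}

\pfbegin Suppose that $G$ and $K$ can each be generated by $r$ elements. By Schreier's bound, applied to $K \cap G_t$ and to $G_tK/K$, the group $G_t$ can be generated by $r[K:K \cap G_t]+r[G:G_tK]$ elements. Hence
\[ \frac{b_1(G_t)}{[G:G_t]} \leq \frac{r}{[G:G_tK]}+\frac{r}{[K:K \cap G_t]}. \]
If $K$ is infinite and of infinite index, then the right side tends to zero. The groups in the last sentence of the lemma satisfy the hypothesis and are torsion free.
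\pfend

We will call a normal subgroup $N$ of a profinite group $U$ a {\em fibre subgroup} if $N$ is finitely generated and $U/N$ is a surface group. In this case $N \cap U'$ is a fibre subgroup of $U'$ for every open subgroup $U' \subset U$.

\begin{lem}\label{fibre} Suppose that $f:X \ra C$ is a morphism from a variety to a curve with $f_*\mathcal{O}_X=\mathcal{O}_C$. Let $N$ denote the image in $\Pi=\pi_1(X)^\Sigma$ of the fundamental group of the geometric generic fibre. Then $N$ is finitely generated and normal, and $\Pi/N$ has an open subgroup isomorphic to $\pi_1(C')^\Sigma$ for some curve $C'$.
\end{lem}

\pfbegin Let $\eta$ be the generic point of $C$. The scheme $X_{\bar\eta}$ is proper and connected. Thus its fundamental group is finitely generated and there is an exact sequence
\[ \pi_1(X_{\bar\eta}) \lra \pi_1(X_\eta) \lra \Gal(k(C)^{\mathrm{sep}}/k(C)) \lra 1. \]
(See X.2.9 and IX.6.1 of \cite{sga1}.) As $X$ is normal, $\pi_1(X_\eta)$ surjects onto $\pi_1(X)$. So $N$ is finitely generated and normal, and $\Pi/N=\Gal(M/k(C))$. Here $M$ is the union of the finite Galois extensions $L/k(C)$ whose Galois group is a $\Sigma$-group and for which the normalization of $X$ in $Lk(X)$ is \'etale over $X$.

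For a closed point $c \in C$ let $m_c$ be the greatest common divisor of the multiplicities of the components of $f^{-1}(c)$. An extension whose Galois group is a $\Sigma$-group is tame. By Abhyankar's lemma and the purity of the branch locus, it lies in $M$ if and only if its ramification index at $c$ divides $m_c$ for all $c$. Choose a curve in $X$ which dominates $C$. Its ramification indices above $c$ are divisible by $m_c$, and for almost all $c$ they equal its inseparable degree over $C$. It follows that the inertia groups in $\Gal(M/k(C))$ are finite, and are trivial for almost all $c$.

Choose an open normal subgroup of $\Gal(M/k(C))$ which meets all the inertia groups trivially, and let $C'$ be the corresponding curve. Then $M/k(C')$ is unramified. The criterion of the last paragraph shows that $M$ contains every unramified Galois extension of $k(C')$ whose group is a $\Sigma$-group. Thus $\Gal(M/k(C'))=\pi_1(C')^\Sigma$.
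\pfend

\begin{lem}\label{cup} Suppose that $f:Y \ra B$ is a morphism from a variety to an abelian variety, and that $\alpha \in H^1(Y,\Q_l)$ is a non-zero class with $\alpha \cup f^*H^1(B,\Q_l)=0$. Then $\dim f(Y) \leq 1$.
\end{lem}

\pfbegin Let $\theta$ be the class of a very ample divisor on $B$. As $H^2(B,\Q_l)=\wedge^2H^1(B,\Q_l)$, we have $\alpha \cup f^*\theta=0$. Suppose that $\dim f(Y) \geq 2$. Then $(f^*\theta)^2$ is the class of a non-zero effective cycle, so it has positive degree on a smooth surface cut out by hyperplane sections of $Y$. By the weak Lefschetz theorem $\alpha$ is non-zero on such a surface. Thus we may assume that $Y$ is a surface and that $f^*\theta$ is the class of an effective divisor $D=\sum m_iD_i$ with $D^2>0$. Here the $D_i$ are integral and $m_i>0$.

Let $\widetilde{D}_i$ be the normalization of $D_i$, let $P=\Pic^0(Y)_{\mathrm{red}}$, and let
\[ u:P \lra \prod_i \Jac(\widetilde{D}_i) \]
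be the restriction map. We claim that $u$ has finite kernel. If not, it kills a non-zero abelian subvariety $P'$. Dualizing, we see that the non-constant morphism $Y \ra \Alb(Y) \ra (P')^\vee$ contracts every $D_i$. The pull-back $H$ to $Y$ of an ample divisor on $(P')^\vee$ is not numerically trivial, but satisfies $H^2 \geq 0$ and $H \cdot D=0$. This contradicts the Hodge index theorem, and the claim follows.

Identify $H^1(Y,\Q_l)$ with the rational Tate module of $P$. The pairing
\[ (\beta,\beta') \longmapsto \int_Y \beta \cup \beta' \cup f^*\theta=\sum_i m_i \int_{\widetilde{D}_i} \beta \cup \beta' \]
is, up to sign, the Weil pairing attached to the pull-back under $u$ of a polarization, namely the product of $m_i$ times the principal polarizations. As $u$ is finite, this pull-back is a polarization of $P$, and so the pairing is non-degenerate. But $\alpha$ lies in its radical, a contradiction.
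\pfend

\begin{lem}\label{free} Suppose that $X$ is a variety and that $\psi:\pi_1(X)^\Sigma \ra F$ is a surjection onto a non-abelian free pro-$l$ group. Then some open subgroup of $\pi_1(X)^\Sigma$ has a fibre subgroup $N$ with $\psi(N)=\{1\}$.
\end{lem}

\pfbegin Write $\pi=\pi_1(X)$, a finitely generated group. Choose a surjection $F \ra \Z_l$ and let $\alpha:\pi \ra \Z_l$ be the composite. Let $\pi$ act on $\Lambda=\Z_l[[T]]$ by $g \mapsto (1+T)^{\alpha(g)}$. Let $I$ be the augmentation ideal of $\Z_l[[\pi]]$ and set
\[ J=\Lambda \,\widehat{\otimes}_{\Z_l[[\pi]]}\, I. \]
This is a finitely generated $\Lambda$-module. If $W$ is a finitely generated $\Lambda$-module, then the continuous $1$-cocycles $\pi \ra W$ are identified with $\Hom_\Lambda(J,W)$.

The localization $J_\gp$ is free for all but finitely many height one primes $\gp$ of $\Lambda$. So we may choose $n \geq 1$ and a primitive $l^n$-th root of unity $\zeta$ such that $J_\gp$ is free for $\gp$ the kernel of
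\[ \Lambda \lra E=\Q_l(\zeta), \qquad 1+T \longmapsto \zeta. \]
Write $\chi$ for the character $g \mapsto \zeta^{\alpha(g)}$. Make $E[\epsilon]/(\epsilon^2)$ a $\Lambda_\gp$-algebra by $1+T \mapsto \zeta(1+\epsilon)$, so that $g \in \pi$ acts on it by $\chi(g)(1+\alpha(g)\epsilon)$. As $J_\gp$ is free, every cocycle $\pi \ra E(\chi)$ lifts to $E[\epsilon]/(\epsilon^2)$. The obstruction to such a lifting is the cup product with $\alpha$. Therefore
\[ \alpha \cup H^1(X,E(\chi))=0. \]
Applying the embeddings $E \ra \barQQ_l$, we obtain the same conclusion for every $\barQQ_l$-valued character of $\Z_l$ of exact order $l^n$.

Let $Y \ra X$ be the cyclic cover defined by $\alpha \bmod l^n$, and let $\sigma$ generate its group. Let $\Phi$ be the $l^n$-th cyclotomic polynomial, set
\[ B=\Alb(Y)/\Phi(\sigma)\Alb(Y), \]
and let $f:Y \ra B$ be induced by an Albanese map. Then $f^*H^1(B,\barQQ_l)$ is the sum of the eigenspaces of $\sigma$ on $H^1(Y,\barQQ_l)$ for the primitive $l^n$-th roots of unity. These eigenspaces are the pull-backs of the groups $H^1(X,\barQQ_l(\chi'))$ for $\chi'$ of exact order $l^n$. Hence they are annihilated by the non-zero class $\alpha|_Y$, and lemma \ref{cup} gives $\dim f(Y) \leq 1$.

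As $F$ has rank at least two, $H^1(F,E(\chi)) \neq 0$. A non-zero class restricts to a non-zero homomorphism $\beta:F' \ra E$, where $F'=\psi(\pi_1(Y)^\Sigma)$. The pull-back of $\beta$ to $Y$ lies in $f^*H^1(B,E)$. Thus $f$ is not constant, and its Stein factorization gives a morphism from $Y$ to a curve. Let $N \subset \pi_1(Y)^\Sigma$ be the subgroup which lemma \ref{fibre} attaches to this morphism. Then $\beta$ vanishes on $\psi(N)$. So $\psi(N)$ is a finitely generated normal subgroup of $F'$ which is not open, and by lemma \ref{gradient} it is trivial.

By lemma \ref{fibre} there is an open subgroup $U \supset N$ with $U/N \cong \pi_1(C')^\Sigma$. This group surjects onto an open subgroup of $F$, so $C'$ has genus at least two.
\pfend

The point of the next lemma is that one fibration serves for infinitely many free quotients.

\begin{lem}\label{family} Suppose that $X$ is a variety. Suppose that for each open subgroup $U$ of $\pi_1(X)^\Sigma$ we are given a surjection $U \ra F(U)$ onto a free pro-$l$ group, and that for $U' \subset U$ the map $U' \ra F(U)$ factors through $F(U')$. Then there are an open subgroup $U$ and a normal subgroup $N$ of $U$ with the following properties.
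\begin{enumerate}
\item Either $N$ is a fibre subgroup of $U$, or $U/N$ embeds in $\Z_l$.
\item For every open $U' \subset U$ the image of $N \cap U'$ in $F(U')$ is trivial.
\end{enumerate}
\end{lem}

\pfbegin The groups $F(U)$ are finitely generated and the maps $F(U') \ra F(U)$ have open image.

Suppose first that all the $F(U)$ have rank at most one. Choose $U$ for which the rank is maximal, and let $N$ be the kernel of $U \ra F(U)$. For $U' \subset U$ the map $F(U') \ra F(U)$ is injective, and (2) follows.

Suppose now that some $F(U_0)$ is non-abelian. By lemma \ref{free} there are an open subgroup $U \subset U_0$ and a fibre subgroup $N$ of $U$ with trivial image in $F(U_0)$. Let $U' \subset U$ be open. Then $F(U')$ is non-abelian. The image of $N \cap U'$ in $F(U')$ is finitely generated and normal. It lies in the kernel of $F(U') \ra F(U_0)$, which has infinite index. By lemma \ref{gradient} it is trivial.
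\pfend

We end this section with our substitute for the theorem of Gromov and Schoen.

\begin{thm}\label{tree} Suppose that $\Gamma$ is a finitely generated group and that $X$ is a variety with $\pi_1(X)^\Sigma \cong \Gamma^\Sigma$. Suppose also that $\Gamma$ acts on a tree $\mathcal{T}$, and that the edge stabilizers are closed in the pro-$\Sigma$ topology of $\Gamma$. Then there are an open subgroup $U \subset \Gamma^\Sigma$ and a normal subgroup $N$ of $U$ with the following properties.
\begin{enumerate}
\item Either $N$ is a fibre subgroup of $U$, or $U/N$ embeds in $\Z_l$.
\item Every element of $\Gamma$ whose image lies in $N$ is elliptic.
\end{enumerate}
\end{thm}

\pfbegin For an open subgroup $U$ let $\Gamma_U$ be its preimage in $\Gamma$. The quotient of $\Gamma_U$ by the subgroup generated by its elliptic elements is the free group $\pi_1(\Gamma_U \backslash \mathcal{T})$. (See section I.5.4 of \cite{serre}.) Let $F(U)$ be the pro-$l$ completion of this free group. As $U=\Gamma_U^\Sigma$, we obtain surjections $U \ra F(U)$ to which lemma \ref{family} applies. Let $U$ and $N$ be given by that lemma.

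Suppose that $g \in \Gamma$ has image in $N$ and is not elliptic, so that it translates an axis in $\mathcal{T}$. Let $x$ be a vertex of the axis, and let $e$ and $e'$ be the two oriented edges of the axis which start at $x$. We claim that $e' \notin \Gamma_{U'}e$ for every sufficiently small open normal subgroup $U'$ of $\Gamma^\Sigma$. This is clear if $e' \notin \Gamma e$. If $e'=\gamma e$, then $\gamma$ is not in the stabilizer $\Gamma_e$. As $\Gamma_e$ is closed, we have $\gamma \notin \Gamma_{U'}\Gamma_e$ for small $U'$, which proves the claim.

There are only finitely many vertices of the axis modulo $\langle g \rangle$, and $\Gamma_{U'}$ is normal in $\Gamma$. So we may choose one open normal $U' \subset U$ for which the claim holds at every vertex of the axis. Then the axis maps to a path without backtracking in $\Gamma_{U'} \backslash \mathcal{T}$. Choose $t>0$ with $g^t \in \Gamma_{U'}$. The image of $g^t$ in $\pi_1(\Gamma_{U'} \backslash \mathcal{T})$ is represented by the image of the segment from $x$ to $g^tx$, and so is non-trivial. A free group embeds in its pro-$l$ completion, so $g^t$ has non-trivial image in $F(U')$. But the image of $g^t$ in $\Gamma^\Sigma$ lies in $N \cap U'$. This contradicts part (2) of lemma \ref{family}.
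\pfend

\section{Applications}

We first deduce a structure theorem from theorem \ref{tree}.

We will say that a group $\Gamma$ {\em has enough $\Sigma$-splittings} if it acts on finitely many trees $\mathcal{T}_1,\dots,\mathcal{T}_r$ in such a way that
\begin{itemize}
\item all edge stabilizers are closed in the pro-$\Sigma$ topology,
\item and every non-trivial normal subgroup of a finite index subgroup of $\Gamma$ contains an element which is not elliptic on some $\mathcal{T}_j$.
\end{itemize}
This property passes to subgroups of finite index and to larger sets $\Sigma$. It implies that $\Gamma$ embeds in $\Gamma^\Sigma$, because the kernel of $\Gamma \ra \Gamma^\Sigma$ acts trivially on every $\mathcal{T}_j$.

We will call an infinite group {\em prime} if, in each of its subgroups of finite index, no two non-trivial normal subgroups (equal or not) commute. Torsion free lattices in $\SO(n,1)^\circ$ with $n \geq 2$ are prime, by Borel's density theorem. So are torsion free acylindrically hyperbolic groups. Indeed an infinite normal subgroup of an acylindrically hyperbolic group is again acylindrically hyperbolic, as is a subgroup of finite index, and such a group has finite centre and is not a direct product of two infinite groups. (See corollary 1.5 and section 7 of \cite{osin}.)

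Recall L\"uck's approximation theorem \cite{luck}: if $\Gamma$ is finitely presented and $\Gamma^{(t)}$ is a decreasing sequence of normal subgroups of finite index with trivial intersection, then $b_1(\Gamma^{(t)})/[\Gamma:\Gamma^{(t)}]$ tends to the first $L^2$-Betti number $b_1^{(2)}(\Gamma)$. The positivity of $b_1^{(2)}$ is a commensurability invariant.

\begin{thm}\label{main} Suppose that $\Gamma=\Z^n \times \Gamma_1 \times \dots \times \Gamma_m$ is finitely presented, that it has enough $\Sigma$-splittings, and that each $\Gamma_i$ is prime. Suppose also that $X$ is a variety with $\pi_1(X)^\Sigma \cong \Gamma^\Sigma$. Then $n$ is even, and for each $i$ we have $b_1^{(2)}(\Gamma_i)>0$ and $\Gamma_i^\Sigma$ has an open subgroup which is a surface group.
\end{thm}

\pfbegin Apply theorem \ref{tree} to each of the trees and intersect the resulting open subgroups. We obtain an open subgroup $U$ and normal subgroups $N_1,\dots,N_r$ of $U$, each of which is a fibre subgroup or has abelian quotient, such that
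\[ \Gamma \cap N_1 \cap \dots \cap N_r=\{1\}. \]
Shrinking $U$ we may suppose that it is a product of open subgroups of the factors of $\Gamma^\Sigma$. Replacing $\Gamma$ by $\Gamma \cap U$ and $X$ by the corresponding cover, we may then suppose that $U=\Gamma^\Sigma$.

Fix $i$ and write $U=\Gamma_i^\Sigma \times V$, where $V$ is the product of the other factors. Two normal subgroups with trivial intersection commute. As $\Gamma_i$ is prime, it follows that $\Gamma_i \cap N_j=\{1\}$ for some $j$. As $\Gamma_i$ is not abelian, $N_j$ is a fibre subgroup. Set $D=U/N_j$.

The images of $\Gamma_i^\Sigma$ and $V$ in $D$ are finitely generated normal subgroups, so by lemma \ref{gradient} each is trivial or open. The first is not trivial. They commute, so they are not both open. Hence $V \subset N_j$. Therefore $N_j=K \times V$, where $K$ is a finitely generated normal subgroup of $\Gamma_i^\Sigma$ with $\Gamma_i^\Sigma/K=D$. Moreover $\Gamma_i$ embeds in $D$ as a dense subgroup.

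Choose a decreasing sequence $D_t$ of open normal subgroups of $D$ with trivial intersection. The group $\Gamma_i \cap D_t$ is dense in $D_t$ and has index $[D:D_t]$ in $\Gamma_i$. Thus
\[ b_1(\Gamma_i \cap D_t) \geq b_1(D_t) \geq 2[\Gamma_i:\Gamma_i \cap D_t]. \]
The group $\Gamma_i$ is finitely presented, being a retract of $\Gamma$. So L\"uck's theorem gives $b_1^{(2)}(\Gamma_i)>0$.

Next choose a decreasing sequence $G_t$ of open normal subgroups of $\Gamma_i^\Sigma$ with trivial intersection. As $G_t=(\Gamma_i \cap G_t)^\Sigma$, we have $b_1(G_t)=b_1(\Gamma_i \cap G_t)$. A second application of L\"uck's theorem gives
\[ b_1(G_t)/[\Gamma_i^\Sigma:G_t] \lra b_1^{(2)}(\Gamma_i)>0. \]
Since $K$ is not open, lemma \ref{gradient} shows that it is finite. An open subgroup of $\Gamma_i^\Sigma$ meeting $K$ trivially is isomorphic to an open subgroup of $D$, and so is a surface group.

Finally some cover $X'$ of $X$ has $\pi_1(X')^\Sigma$ equal to the product of $(\Z^n)^\Sigma$ and $m$ surface groups. As $b_1(\pi_1(X'))=2\dim \Alb(X')$, we see that $n$ is even.
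\pfend

Suppose that $A$ is a right-angled Artin group. It is torsion free, and it embeds in $A^l$ because it is residually torsion free nilpotent \cite{dk}. For a generator $v$ let $A_v$ be the subgroup generated by the other generators, and let $r_v:A \ra A_v$ be the retraction which kills $v$. Then $A$ is an HNN extension of $A_v$ over the subgroup generated by the neighbours of $v$. We write $\mathcal{T}_v$ for its Bass--Serre tree. Let $\mathcal{E}_v \subset A^l$ denote the union of the conjugates of the closure of $A_v$. This is a compact set, and it contains the elements of $A$ which are elliptic on $\mathcal{T}_v$.

\begin{lem}\label{enough} We have $\bigcap_v \mathcal{E}_v=\{1\}$. Every subgroup of $A$ has enough $\Sigma$-splittings.
\end{lem}

\pfbegin The map $r_v$ extends to an endomorphism of $A^l$, and if $g \in \mathcal{E}_v$ then $r_v(g)$ is conjugate to $g$. Thus an element of $\bigcap_v \mathcal{E}_v$ is conjugate to its image under the composite of all the $r_v$. That composite is trivial, which proves the first assertion.

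In particular only the identity of $A$ is elliptic on every $\mathcal{T}_v$. An edge stabilizer of $\mathcal{T}_v$ is a retract of $A$, and so is closed in the pro-$l$ topology, which is Hausdorff. Its intersection with a subgroup $\Gamma$ is therefore closed in the pro-$\Sigma$ topology of $\Gamma$.
\pfend

\begin{cor}\label{hyp} Suppose that $\Gamma$ is a non-trivial hyperbolic subgroup of a right-angled Artin group and that $X$ is a variety with $\pi_1(X)^\Sigma \cong \Gamma^\Sigma$. Then $\pi_1(X)^\Sigma$ has an open subgroup which is a surface group.
\end{cor}

\pfbegin The group $\Gamma$ is finitely presented and torsion free. It is either infinite cyclic or acylindrically hyperbolic. By lemma \ref{enough} we may apply theorem \ref{main}, which excludes the first case and gives the conclusion in the second.
\pfend

To treat all compact special groups we need the following well known consequence of the rank rigidity theorem of Caprace and Sageev.

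\begin{lem}\label{product} A compact special group $\Gamma$ has a subgroup of finite index of the form $\Z^n \times \Gamma_1 \times \dots \times \Gamma_m$ with each $\Gamma_i$ prime.
\end{lem}

\pfbegin Let $\Gamma \subset A$ act cocompactly on the convex subcomplex $Y$. We argue by induction on $\dim Y$, and may assume that $\Gamma$ is not trivial. By theorem A of \cite{cs}, after replacing $Y$ by an invariant convex subcomplex, either $\Gamma$ contains a contracting isometry of $Y$, or $Y=Y_1 \times Y_2$ with both factors unbounded. In the first case $\Gamma$ is infinite cyclic or acylindrically hyperbolic (see \cite{sisto} and \cite{osin}), and we are done.

In the second case identify vertices with elements of $A$. After conjugating, we may suppose that $1 \in Y$, and we regard $Y_1$ and $Y_2$ as the slices through $1$. Each edge is labelled by a generator of $A$. Let $A_i$ be the subgroup generated by the labels of the edges of $Y_i$. An edge of $Y_1$ and an edge of $Y_2$ determine a square of $Y$, so their labels are distinct and commute. Hence $A_1A_2=A_1 \times A_2$, and the vertex $(y_1,y_2)$ of $Y$ is the element $y_1y_2$. In particular $\Gamma \subset A_1 \times A_2$. The projection $\Delta_i$ of $\Gamma$ to $A_i$ preserves $Y_i$ and acts cocompactly on it. The group $\Delta_1 \times \Delta_2$ acts freely on the vertices of $Y$, on which $\Gamma$ has finitely many orbits. So $\Gamma$ has finite index in $\Delta_1 \times \Delta_2$.

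By induction $\Delta_1 \times \Delta_2$ has a subgroup of finite index of the required form. The product of the intersections of its factors with $\Gamma$ is again of this form, and has finite index in $\Gamma$.
\pfend

\begin{cor}\label{special} Suppose that $\Gamma$ is virtually compact special. Then there is a positive integer $d$ with the following property. If $\Sigma$ contains the prime factors of $d$ and if $X$ is a variety with $\pi_1(X)^\Sigma \cong \Gamma^\Sigma$, then $\pi_1(X)^\Sigma$ has an open subgroup isomorphic to
\[ \pi_1(B \times C_1 \times \dots \times C_m)^\Sigma, \]
where $B$ is an abelian variety and the $C_i$ are curves of genus at least two.
\end{cor}

\pfbegin By lemma \ref{product} there is a subgroup $\Gamma'=\Z^n \times \Gamma_1 \times \dots \times \Gamma_m$ of finite index in $\Gamma$, with the $\Gamma_i$ prime, which embeds in a right-angled Artin group. It is finitely presented. Let $d$ be the index in $\Gamma$ of the intersection of the conjugates of $\Gamma'$. Then $(\Gamma')^\Sigma$ is an open subgroup of $\Gamma^\Sigma$. By lemma \ref{enough} we may apply theorem \ref{main} to $\Gamma'$. We take for $B$ any abelian variety of dimension $n/2$.
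\pfend

We turn next to real hyperbolic lattices. Those with a totally geodesic hypersurface are not assumed to be virtually special.

\begin{cor}\label{lattice} Suppose that $n \geq 3$ and that $\Gamma$ is a lattice in $\SO(n,1)^\circ$. Suppose also that $n=3$, or that the stabilizer in $\Gamma$ of some hyperplane $\mathcal{H}$ acts on $\mathcal{H}$ with finite covolume. Then there are a prime $l$ and a normal subgroup $\Gamma_0 \subset \Gamma$ of finite index such that, whenever $l \in \Sigma$, no variety $X$ has $\pi_1(X)^\Sigma \cong \Gamma_0^\Sigma$.

In particular, if $p \nmid l[\Gamma:\Gamma_0]$, then no variety $X$ has $\pi_1(X)^{p'} \cong \Gamma^{p'}$.
\end{cor}

\pfbegin A torsion free lattice is finitely presented and prime. As $n \geq 3$, its first $L^2$-Betti number vanishes. (See theorem 1.62 of \cite{luckbook} for cocompact lattices, and \cite{gab} for the passage to all lattices.) By theorem \ref{main} it suffices to find a prime $l$ and a subgroup of finite index in $\Gamma$ with enough $\{l\}$-splittings. If $n=3$ then $\Gamma$ is virtually compact special by \cite{agol} and \cite{wise}, and we apply lemma \ref{enough}.

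In the other case there is a torsion free subgroup $\Gamma'$ of finite index for which the image of $\mathcal{H}$ is an embedded hypersurface. (See \cite{bergeron}.) The $\Gamma'$-translates of $\mathcal{H}$ are disjoint and locally finite, and $\Gamma'$ permutes the vertices and edges of the dual tree $\mathcal{T}$. Let $w \in \R^{n+1}$ be a normal vector to $\mathcal{H}$, scaled to have one coordinate equal to $1$. Let $R \subset \R$ be the ring generated by $1/2$, the coordinates of $w$ and the matrix entries of $\Gamma$. It is finitely generated. Choose a maximal ideal $\gm$ of $R$ and let $l$ be the characteristic of the finite field $R/\gm$. Write $\Gamma'(\gm^t)$ for the subgroup of $\Gamma'$ of elements congruent to $1$ modulo $\gm^t$. It is a normal subgroup of $\Gamma'(\gm)$ of $l$-power index.

We check that the action of $\Gamma'(\gm)$ on $\mathcal{T}$ has the required properties. For $\gamma \in \Gamma'$ no element of $\Gamma'(\gm)$ sends $\gamma w$ to $-\gamma w$. So there are no inversions, and the edge stabilizers are the stabilizers of the vectors $\gamma w \in R^{n+1}$. As $\bigcap_t \gm^t=0$, they are closed in the pro-$l$ topology. A non-trivial normal subgroup of a finite index subgroup has the whole sphere at infinity as its limit set. It therefore contains a loxodromic element $g$ whose axis crosses $\mathcal{H}$ transversally. The axis then crosses the infinitely many distinct hyperplanes $g^t\mathcal{H}$. So $g$ has unbounded orbits on $\mathcal{T}$, and is not elliptic.

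For the last assertion note that $\Gamma_0^{p'}$ is open in $\Gamma^{p'}$.
\pfend

Finally we return to an arbitrary variety.

\begin{thm}\label{artin} Suppose that $X$ is a variety, that $A$ is a right-angled Artin group and that $\varphi:\pi_1(X)^l \ra A^l$ is a homomorphism. Then there are an open subgroup $U \subset \pi_1(X)^l$ and, for each generator $v$ of $A$, a normal subgroup $N_v$ of $U$ with the following properties.
\begin{enumerate}
\item Either $N_v$ is a fibre subgroup of $U$, or $U/N_v$ embeds in $\Z_l$.
\item The homomorphism $\varphi$ is trivial on $\bigcap_v N_v$.
\end{enumerate}
\end{thm}

\pfbegin By lemma \ref{enough} it suffices, for each $v$ separately, to find $U$ and $N_v$ satisfying (1) with $\varphi(N_v) \subset \mathcal{E}_v$. Fix $v$. For a subgroup $H \subset A^l$ let $H^e$ be the normal subgroup of $H$ generated by $H \cap \mathcal{E}_v$.

We claim that $H/H^e$ is a free pro-$l$ group. Suppose first that $H$ is open, so that $H=(H \cap A)^l$ and $A^l=HA$. Every element of $H \cap \mathcal{E}_v$ is then conjugate in $H$ to an element of the closure of $H \cap aA_va^{-1}$, for some $a \in A$. Hence $H/H^e$ is the pro-$l$ completion of the free group $\pi_1((H \cap A) \backslash \mathcal{T}_v)$. In general write $H$ as the intersection of a decreasing sequence of open subgroups $H_t$. If $W$ is an open normal subgroup of $A^l$, then by compactness $H_t \cap \mathcal{E}_v \subset H^eW$ for large $t$. It follows that
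\begin{equation}\label{limit} H^e=\bigcap_t H_t^e, \end{equation}
and so $H/H^e=\varprojlim H_t/H_t^e$. Therefore
\[ H^2(H/H^e,\F_l)=\varinjlim H^2(H_t/H_t^e,\F_l)=0, \]
which proves the claim.

Apply lemma \ref{family} with $\Sigma=\{l\}$ and $F(U)=\varphi(U)/\varphi(U)^e$, to obtain $U$ and $N_v$. Suppose that $g \in N_v$ and that $\varphi(g) \notin \mathcal{E}_v$. Let $H$ be the procyclic group generated by $\varphi(g)$. No generator of $H$ lies in $\mathcal{E}_v$, and the non-generators of $H$ form a proper subgroup. Hence $\varphi(g) \notin H^e$. By \eqref{limit} there is an open subgroup $H_t$ containing $\varphi(g)$ with $\varphi(g) \notin H_t^e$. Set $U'=U \cap \varphi^{-1}(H_t)$. Then $g \in N_v \cap U'$ and $\varphi(U')^e \subset H_t^e$, so $g$ has non-trivial image in $F(U')$. This contradicts part (2) of lemma \ref{family}.
\pfend

\end{document}
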